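\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}_\infty}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Skeletons of Cayley Graphs, from Sofic to Effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The skeleton $X_{G,S}$ of a group $G$ with finite generating set $S$ is the subshift of labels of bi-infinite self-avoiding walks on its Cayley graph. Aubrun and Bitar determined the groups that have a sofic skeleton for some $S$. We classify all pairs $(G,S)$ with a sofic skeleton: exactly six of them are not of finite type. We then go beyond sofic subshifts. The language of $X_{G,S}$ is $k$-multiple context-free if and only if all ends of the Cayley graph have size at most $2k$, and it is always Turing equivalent to the word problem. Finally, we disprove the conjecture of Aubrun and Bitar that effective skeletons characterize recursively presented groups, by constructing groups that are not recursively presented although all their skeletons are effective.

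\medskip
\noindent\textit{Keywords:} Self-avoiding walk, Cayley graph, sofic subshift, effective subshift, multiple context-free language, word problem.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite group with a finite symmetric generating set $S$. Its skeleton $X_{G,S}\subseteq S^\Z$ consists of the labels of the bi-infinite self-avoiding walks on the Cayley graph $\Gamma(G,S)$. Aubrun and Bitar introduced this subshift in \cite{AB23} and began its classification in \cite{AB24}. They proved that $G$ has a skeleton of finite type if and only if it is plain, that is, a free product of finitely many finite groups and copies of $\Z$. They also proved that $G$ has a sofic skeleton if and only if it is plain, $\Z\times\Z/2\Z$ or $\D\times\Z/2\Z$. For effective skeletons they proposed a conjecture.

In this article we extend the sofic classification to every generating set, carry it through the classes of languages that come next, and settle the conjecture.

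\subsection*{Sofic and Context-Free Skeletons}

Every infinite group has a generating set whose skeleton is not sofic \cite[Proposition 5.4]{AB24}, so a list of groups does not say which skeletons are sofic. Our first result does. We write $\D=\langle a,b\mid a^2,b^2\rangle$, $\Z=\langle t\rangle$ and $\Z/2\Z=\langle z\rangle$. The triangular ladder is the graph on the integers in which two numbers are adjacent when they differ by $1$ or $2$.

\begin{thmx}\label{A}
The skeleton $X_{G,S}$ is sofic if and only if either the simple cycles of $\Gamma(G,S)$ have bounded length, in which case it is of finite type, or $(G,S)$ is isomorphic to one of the following six pairs, in which case it is not.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$G$ & $S$ & $\Gamma(G,S)$\\
\hline
$\Z\times\Z/2\Z$ & $\{t^{\pm1},z\}$ & ladder\\
$\D\times\Z/2\Z$ & $\{a,b,z\}$ & ladder\\
$\D$ & $\{a,ab,ba\}$ & ladder\\
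$\D$ & $\{a,b,aba\}$ & ladder\\
$\Z$ & $\{t^{\pm1},t^{\pm2}\}$ & triangular ladder\\
$\D$ & $\{a,b,ab,ba\}$ & triangular ladder\\
\hline
\end{tabular}
\end{center}
\end{thmx}

The first, second and fifth pairs were found to be sofic in \cite{AB24}.

A subshift is sofic when its language is regular. Above the regular languages lies the strict hierarchy of $k$-multiple context-free languages, whose first level is the class of context-free languages. The language $L_{\SAW}(G,S)$ of \emph{finite} self-avoiding walks was located in this hierarchy by Lindorfer and Woess \cite{LW20} and by Lehner and Lindorfer \cite{LL23}. Their lower bounds do not transfer directly to the skeleton, because a finite walk may trap its own endpoints. Indeed, $L_{\SAW}(G,S)$ is not regular for the six pairs above. We show that these are the only cases in which the two languages lie at different levels.

\begin{thmx}\label{B}
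Let $k\geq1$. The language of $X_{G,S}$ is $k$-multiple context-free if and only if every end of $\Gamma(G,S)$ has size at most $2k$. In particular, it is multiple context-free for some (every) $S$ if and only if $G$ is virtually free.
\end{thmx}

\subsection*{Effective Skeletons and the Word Problem}

The skeletons of a recursively presented group are effective. Aubrun and Bitar conjectured the converse: a group with an effective skeleton is recursively presented \cite[Conjecture 4.13]{AB24}. This fails even if all skeletons of the group are assumed to be effective.

\begin{thmx}\label{C}
For every non-zero recursively enumerable Turing degree $\mathbf d$, there is a $2$-generated (locally finite)-by-$\Z$ group $G$, with word problem of degree $\mathbf d$, such that $G$ is not recursively presented and $X_{G,S}$ is effective for every finite generating set $S$.
\end{thmx}

The proof builds a Cantor set of marked groups whose skeletons are totally ordered by inclusion, although none of them is a marked quotient of another. The conjecture becomes true when enumerability is replaced by decidability.

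\begin{thmx}\label{Dthm}
For every infinite group $G$ and finite generating set $S$, the language of $X_{G,S}$ is Turing equivalent to the word problem of $G$. In particular, one is decidable if and only if the other is.
\end{thmx}

A group with an effective skeleton therefore has a word problem of recursively enumerable degree, so Theorem~\ref{C} covers every degree that a counterexample can have. A decidable word problem was known to give a decidable language when $G$ has one or two ends and the generating set is a ball of radius $3$, by work of Carrasco-Vargas \cite{Car23} (see \cite[Proposition 3.3]{AB24}). Related problems for general graphs are studied in \cite{CDR24}.

The main lemma behind Theorem~\ref{Dthm} also completes the study of minimality begun in \cite[Section 4.4]{AB24}.

\begin{thmx}\label{E}
The skeleton $X_{G,S}$ is minimal if and only if $(G,S)$ is isomorphic to $(\D,\{a,b\})$.
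\end{thmx}

\paragraph{Structure of the Article}
Section~\ref{s:back} fixes notation and states the results we rely on. Theorem~\ref{B} is proved in Section~\ref{s:mcf} and Theorem~\ref{A} in Section~\ref{s:sofic}. Section~\ref{s:eff} contains the construction for Theorem~\ref{C}, and Section~\ref{s:comp} proves Theorems~\ref{Dthm} and~\ref{E}. Each of the last two sections can be read directly after Section~\ref{s:back}.

\section{Background and Definitions}\label{s:back}

\subsection{Groups and Skeletons}

Throughout, $G$ is an infinite group, $S$ is a finite symmetric generating set not containing $1_G$, and $\Gamma=\Gamma(G,S)$ has an edge labeled $s$ from $g$ to $gs$. The label of a walk $P$ is $\lambda(P)$. A word is \define{trivial} if it represents $1_G$, and $\WP(G,S)$ is the set of trivial words. A \define{self-avoiding walk} (SAW) is a walk with no repeated vertex. Equivalently, its label has no non-empty trivial factor, and we then call the label self-avoiding too.

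The \define{language} $\lang(X)$ of a subshift $X$ is the set of finite factors of its configurations. Thus $\lang(X_{G,S})$ consists of the labels of the \define{extendable} SAWs, those contained in a bi-infinite SAW. A subshift is \define{of finite type} (SFT), \define{sofic} or \define{effective} if it can be defined by a finite, regular or recursively enumerable set of forbidden words, respectively. It is sofic exactly when its language is regular. It is effective exactly when the complement of its language is recursively enumerable, and then a decidable set of forbidden words also exists.

Every vertex of $\Gamma$ lies on a bi-infinite geodesic \cite{Wat86}.

\subsection{Multiple Context-Free Languages}

A \define{$k$-multiple context-free grammar} has finitely many non-terminals, each with a rank of at most $k$, and finitely many rules
\[
A(\alpha_1,\dots,\alpha_r)\leftarrow A_1(x_{1,1},\dots,x_{1,r_1}),\dots,A_n(x_{n,1},\dots,x_{n,r_n}),\qquad n\geq0.
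\]
The $\alpha_i$ are words in the terminal letters and the variables $x_{i,j}$, and each variable is used at most once. In a derivation tree, each node carries a \define{term} $A(w_1,\dots,w_r)$, obtained by substituting the terms of its children into a rule. The language generated consists of the words $w$ such that $A_0(w)$ is derivable, where $A_0$ is a fixed non-terminal of rank $1$. Such a language is called \define{$k$-MCF}. We use three facts from \cite{SMFK91}.
\begin{itemize}
\item[(F1)] The class of $k$-MCF languages is closed under reversal and under rational transductions, in particular under intersection with regular languages.
\item[(F2)] Every $k$-MCF language has a $k$-multiple context-free grammar in which each variable of each rule is used exactly once.
\item[(F3)] For every infinite $k$-MCF language $L$ there is a non-empty word $v$ all of whose powers are factors of words of $L$.
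\end{itemize}

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LL23}}]\label{t:LL}
For $k\geq1$, the language $L_{\SAW}(G,S)$ of self-avoiding words is $k$-MCF if and only if every end of $\Gamma$ has size at most $2k$. This holds for some $k$ if and only if $G$ is virtually free.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{LL20}}]\label{t:order}
Let $\preceq$ be a preorder on $\{1,\dots,2k+1\}$ with connected comparability graph. Then the language $\{b_1^{x_1}\cdots b_{2k+1}^{x_{2k+1}}\mid x_i\leq x_j\text{ whenever }i\preceq j\}$ is not $k$-MCF.
\end{theorem}

\subsection{Ends}

An \define{end} of $\Gamma$ is a class of rays that no finite set of vertices separates. Its \define{size} is the largest number of disjoint rays it contains, and it is \define{thin} if this number is finite. A \define{band} of width $m$ consists of an element $g\in G$ of infinite order and $m$ disjoint double rays, the \define{rails}, each invariant under left multiplication by $g$.

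\begin{theorem}[{\cite[Theorem 9]{Hal73}, \cite[Lemmas 3.3 and 3.4]{LW20}}]\label{t:bands}
If $\Gamma$ has a thin end of size $m$, it has a band of width $m$. If $g\in G$ has infinite order and the sequences $(g^n)_{n\geq0}$ and $(g^{-n})_{n\geq0}$ converge to the same end, then $\Gamma$ has bands of every width.
\end{theorem}

\begin{theorem}[\cite{TW93}]\label{t:TW}
If the sizes of the thin ends of $\Gamma$ are bounded, then $G$ is accessible. In particular, $G$ is then virtually free or contains a finitely generated one-ended subgroup.
\end{theorem}

We also need the following facts about skeletons.

\begin{proposition}\label{p:known}
\begin{enumerate}
\item $X_{G,S}$ is an SFT if and only if the simple cycles of $\Gamma$ have bounded length \cite[Lemma 4.2 and proof of Theorem 4.5]{AB24}. This is the case when all ends have size $1$ \cite[Lemma 5.3]{LW20}.
\item If $X_{G,S}$ is sofic and $\Gamma$ has an end of size $2$, then $G$ is virtually $\Z$ \cite[Lemma 5.12]{AB24}.
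\end{enumerate}
\end{proposition}

\section{Multiple Context-Free Skeletons}\label{s:mcf}

\subsection{From Finite to Extendable Walks}

The \define{center} of a language $L$ is the set of words that are prefixes of infinitely many words of $L$. Centers of context-free languages were studied by Boasson and Nivat \cite{BN80}, and the case $k=1$ of the next lemma is classical.

\begin{lemma}\label{l:center}
The center of a $k$-MCF language $L\subseteq S^*$ is $k$-MCF.
\end{lemma}

\begin{proof}
Let $c$ be a new letter. By (F1), the language $\{wc^{|v|}\mid wv\in L\}$ is $k$-MCF. Take a grammar for it as in (F2). Erase $c$ from the rules, and give each rule the number of erased letters as its weight. A word $w$ is in the center if and only if it has derivation trees of arbitrarily large total weight.

The \emph{support} of a tuple of words is the set of indices of its non-empty entries. The \emph{type} of a term is the pair $(A,E)$ formed by its non-terminal and its support. A derivation tree with root $A$ and one hole, also of non-terminal $A$, is an \emph{$A$-context}; it defines a map on tuples. Call $(A,E)$ \emph{recurrent} if some $A$-context of positive weight fixes every tuple of support $E$. We claim that $w$ is in the center if and only if one of its derivation trees has a node of recurrent type.

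If there is such a node, inserting copies of the context increases the weight without changing $w$. Conversely, let $w$ be in the center. All entries of the terms in a derivation of $w$ are factors of $w$, so only finitely many terms can occur. Rules have bounded weight and boundedly many children. Hence, in a sufficiently heavy tree, the branch that always follows the heaviest child contains two nodes with the same term and with subtrees of different weights. Let $(A,E)$ be their type. The context between them has positive weight and fixes one tuple of support $E$. It preserves the total length of this tuple, so it adds no letters. It also preserves the support, so it acts on all tuples of support $E$ by one permutation of $E$. A power of this context shows that $(A,E)$ is recurrent, proving the claim.

The type of a node, and whether its subtree contains a node of recurrent type, are determined by its rule and the same data for its children. Recording these data in the non-terminals gives a $k$-multiple context-free grammar for the center.
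\end{proof}

\subsection{Spirals in Bands}

As in \cite{LW20,LL23}, we use walks that run back and forth along the rails of a band. The additional difficulty is that both endpoints must be able to escape to infinity, and the sharp bound leaves no spare rail for this purpose.

\begin{lemma}\label{l:spiral}
Let $k\geq1$. If $\Gamma$ has a band of width $m=2k+1$, then $\lang(X_{G,S})$ is not $k$-MCF.
\end{lemma}

\begin{proof}
The element $g$ of the band acts on each rail as a non-trivial translation, whose direction we call positive. A \emph{connector} is a path between two different rails with no interior vertex on any rail. As $\Gamma$ is connected, there is a tree $T$ on the set of rails whose edges are realized by connectors. Number the rails $\rho_1,\dots,\rho_m$ so that $\rho_1$ is a leaf of $T$ and each set $\{\rho_1,\dots,\rho_i\}$ spans a subtree. Then $\rho_1$ is adjacent to $\rho_2$, and each set $\{\rho_2,\dots,\rho_i\}$ also spans a subtree.

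\medskip\noindent\textbf{Step 1: the turns.}
Take a walk in $T$, with successive connectors $\kappa_1,\dots,\kappa_l$, and a sign $\varepsilon$. For large $N$, joining the translates $g^{\varepsilon Nj}\kappa_j$ by segments of rails gives a SAW that meets only the rails of the given walk. In direction $\varepsilon$, its initial vertex is the first of its vertices on the initial rail, and its terminal vertex is the last of its vertices on the terminal rail.

Put $\varepsilon_0=1$ and $\varepsilon_i=(-1)^{i+1}$ for $i\geq1$. Build SAWs $U_0,\dots,U_m$ in this way, using the sign $\varepsilon_i$ for $U_i$ and the following walks in $T$:
\begin{itemize}
\item for $U_0$ the walk $\rho_1,\rho_2,\rho_1$, for $U_1$ the walk $\rho_1,\rho_2$, and for $U_2$ the walk $\rho_2,\rho_3$;
\item for $3\leq i<m$, a walk from $\rho_i$ to $\rho_{i+1}$ that visits $\rho_{i-1}$ and stays in $\{\rho_2,\dots,\rho_i\}$ until its last step;
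\item for $U_m$, a closed walk at $\rho_m$ that visits $\rho_{m-1}$ and avoids $\rho_1$.
\end{itemize}
Let $Z$ be the set of all vertices of $U_0,\dots,U_m$. After replacing $g$ by a power, the \emph{cells} $g^pZ$, $p\in\Z$, are disjoint and appear on each rail in the order of $p$.

\medskip\noindent\textbf{Step 2: the walks.}
Given integers $x_1,\dots,x_m\geq0$, put $n_1=2mx_1+m$ and $n_i=2mx_i+i-1$ for $i\geq2$. Define $p_0,\dots,p_m$ by $p_1=0$ and $p_i-p_{i-1}=\varepsilon_in_i$. Modulo $2m$ these numbers are $-m,0,-1,1,-2,2,\dots$, so they are distinct.

Let $W(x)$ be the walk that follows $g^{p_0}U_0,\dots,g^{p_m}U_m$ in turn, passing from $g^{p_{i-1}}U_{i-1}$ to $g^{p_i}U_i$ along a segment $R_i$ of $\rho_i$. The label of $R_i$ is $\alpha_i\beta_i^{x_i}$ for fixed words $\alpha_i,\beta_i$. Hence the pairs $(\lambda(W(x)),b_1^{x_1}\cdots b_m^{x_m})$ form a rational transduction. By (F1) and Theorem~\ref{t:order}, it suffices to prove that $W(x)$ is an extendable SAW if and only if
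\begin{equation}\label{e:order}
x_1\geq x_2\quad\text{and}\quad x_2\leq x_3\leq\dots\leq x_m.
\end{equation}

\medskip\noindent\textbf{Step 3: the inequalities.}
If $x_1<x_2$, then $n_1<n_2$, so $p_0$ lies strictly between $p_2$ and $p_1$. As $U_0$ meets $\rho_2$, the walk $g^{p_0}U_0$ meets $R_2$. Similarly, if $x_i<x_{i-1}$ for some $i\geq3$, then $p_i$ lies strictly between $p_{i-2}$ and $p_{i-1}$, and $g^{p_i}U_i$ meets $R_{i-1}$. In both cases $W(x)$ is not self-avoiding.

Suppose that \eqref{e:order} holds, so that $n_1>n_2$ and $n_2<n_3<\dots<n_m$. Then $p_0<p_2<p_1$, and for $j>i\geq2$ the number $p_j$ lies outside the interval with endpoints $p_{i-1}$ and $p_i$. The turns lie in distinct cells, and the segments lie on distinct rails. By Step 1, $R_i$ meets the two turns it joins only at its endpoints. The other turns that meet $\rho_i$ are the translates of $U_j$ for $j>i\geq2$, and of $U_0$ when $i=2$. Their cells miss $R_i$. Thus $W(x)$ is self-avoiding.

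Only the first two turns meet $\rho_1$, and only the last two meet $\rho_m$. We can therefore continue $W(x)$ forever from its initial vertex along $\rho_1$ in the negative direction, and from its terminal vertex along $\rho_m$ in direction $\varepsilon_m$.
\end{proof}

To exclude ends of infinite size we need elements of infinite order. The following argument adapts \cite[Lemmas 4.2 and 4.3]{LW20}.

\begin{lemma}\label{l:torsion}
If $\lang(X_{G,S})$ is $k$-MCF, then every infinite finitely generated subgroup $H\leq G$ contains an element of infinite order.
\end{lemma}

\begin{proof}
Choose paths in $\Gamma$ from $1_G$ to the elements of a finite generating set of $H$, and let $Y$ be the union of their $H$-translates. The graph $Y$ is infinite and connected, and $H$ has finitely many orbits on it. So $Y$ contains a double ray, and the set $R$ of labels of walks in $Y$ is regular, being recognized by the finite graph $H\backslash Y$.

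Apply (F3) to the infinite language $\lang(X_{G,S})\cap R$. We obtain a non-empty word $v$ all of whose powers label SAWs in $Y$. Along a long such walk we find vertices $y$ and $yv^j$, with $j\geq1$, in the same $H$-orbit. Then $yv^jy^{-1}\in H$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose all ends have size at most $2k$. By Theorem~\ref{t:LL}, $L_{\SAW}(G,S)$ is $k$-MCF. Take its center, reverse it, take the center again, and reverse again. The result consists of the self-avoiding words with arbitrarily long self-avoiding extensions on both sides at once. By compactness it equals $\lang(X_{G,S})$, and by Lemma~\ref{l:center} it is $k$-MCF.

Conversely, suppose $\lang(X_{G,S})$ is $k$-MCF. By Lemma~\ref{l:spiral} and Theorem~\ref{t:bands}, every thin end has size at most $2k$. Assume $G$ has a finitely generated one-ended subgroup $H$. By Lemma~\ref{l:torsion}, it contains an element $g$ of infinite order. For large $n$, the elements $g^n$ and $g^{-n}$ can be joined outside any given finite set in a Cayley graph of $H$, and hence also in $\Gamma$. Theorem~\ref{t:bands} then gives bands of every width, contradicting Lemma~\ref{l:spiral}. So $G$ is virtually free by Theorem~\ref{t:TW}, and all its ends are thin. The last assertion of Theorem~\ref{B} now follows from Theorem~\ref{t:LL}.
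\end{proof}

\section{Sofic Skeletons}\label{s:sofic}

By Theorem~\ref{B} with $k=1$ and Proposition~\ref{p:known}, a sofic skeleton that is not an SFT comes from a virtually $\Z$ group whose Cayley graph has ends of size $2$. We first list these graphs and then decide soficity for each.

\subsection{Two-Ended Cayley Graphs}

The following description is a version for Cayley graphs of the structure theorem of DeVos and Mohar for two-ended transitive graphs \cite[Theorem 3.1]{DM11}.

A virtually $\Z$ group $G$ maps onto $\Z$ or $\D$ with finite kernel \cite{Wal67}, and so acts on the real line by isometries. If some element acts as a reflection, then some generator does. In that case, we place the origin midway between the leftmost and the rightmost center of a reflection in $S$. If the shortest non-trivial translation has length $\tau$, the centers of reflections form a coset of $\frac{\tau}{2}\Z$ contained in $\frac{\tau}{4}\Z$. The orbit of the origin is therefore $\tau\Z$ or $\frac{\tau}{2}\Z$. With or without reflections, we rescale so that this orbit is $\Z$.

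Define the \define{height} of $g$ as $\pi(g)=g\cdot0$. All fibers of $\pi$ have the same finite size $f$, and $|\pi(gs)-\pi(g)|=|\pi(s)|$. Put
\[
r=\max_{s\in S}|\pi(s)|,\qquad C_i=\pi^{-1}(\{i,\dots,i+r-1\}).
\]
The set $C_i$ separates the vertices below it from those above it.

\begin{lemma}\label{l:fr}
The vertices of $\Gamma$ can be partitioned into $fr$ double rays with periodic labels, along each of which $\pi$ is an arithmetic progression of difference $r$. In particular, both ends have size $fr$.
\end{lemma}

\begin{proof}
If some $s\in S$ acts as a translation by $r$, take the left cosets of $\langle s\rangle$. Otherwise, by the choice of origin, there are $s,s'\in S$ acting as $x\mapsto r-x$ and $x\mapsto-r-x$. For each $g$ that acts as a translation, take the double ray with vertices $g(ss')^j$ and $g(ss')^js$, $j\in\Z$. These have heights $\pi(g)+2jr$ and $\pi(g)+(2j+1)r$. In both cases the double rays partition $G$, and each meets the separating set $C_0$, of size $fr$, exactly once.
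\end{proof}

\begin{lemma}\label{l:list}
Suppose $fr=2$. Then either $(G,S)$ is one of the six pairs of Theorem~\ref{A}, or the following holds: $f=2$ and $r=1$; the edges between two consecutive fibers form a perfect matching or a complete bipartite graph; and, up to replacing $\pi$ by $-\pi$, they form a complete bipartite graph between heights $2i$ and $2i+1$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $f=1$ and $r=2$.} The action on $\Z$ is simply transitive. If there are no reflections, then $G=\Z$ and $S=\{t^{\pm1},t^{\pm2}\}$. Otherwise $G=\D$, with $a,b$ the reflections about $\pm\frac12$. The elements of height $\pm1$ are $a,b$, and those of height $\pm2$ are $ab,ba$. The set $S$ contains $ab$, $ba$ and a reflection. By the choice of origin, it contains both $a$ and $b$.

\medskip\noindent\textbf{Case 2: $f=2$ and $r=1$.} Write $\pi^{-1}(0)=\{1_G,z\}$ and $S_\pm=S\cap\pi^{-1}(\pm1)$. Both sets are non-empty by Lemma~\ref{l:fr}. If $z$ acts trivially, it is central. Otherwise, $G$ is the full isometry group of $\Z$, and $zS_-=S_+z$ by the choice of origin. In both cases, the neighbors of $1_G$ and of $z$ at height $\pm1$ form the sets $S_\pm$ and $S_\pm z$. So the edges between heights $0$ and $\pm1$ form a perfect matching if $|S_\pm|=1$, and a complete bipartite graph if $|S_\pm|=2$. Since $G$ is transitive on $\Z$ and contains a translation by $2$, the second alternative of the lemma holds unless $S_\pm=\{s_\pm\}$ are both singletons.

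In that case $z\in S$, because $\Gamma$ is connected, and $\Gamma$ is the ladder. Either $s_+$ acts as a translation and $s_-=s_+^{-1}$, or $s_+$ and $s_-$ are involutions acting as reflections. If $z$ acts trivially, this gives the first two pairs of the table. If $z$ acts as a reflection, it gives the third and fourth, with $a=z$.
\end{proof}

\subsection{Characterizing Sofic Skeletons}

\begin{lemma}\label{l:notsofic}
In the second alternative of Lemma~\ref{l:list}, $X_{G,S}$ is not sofic.
\end{lemma}

\begin{proof}
There are at least $2^n$ walks $P$ that start at height $-2n$, go up at every step, and end at $1_G$. For each of them, the remaining vertices of the same fibers form a descending walk $P^*$ starting at $z$. Let $u$ be the label of a walk of length $2$ from $1_G$ to $z$ through height $1$.

For two such walks $P,Q$, consider the word $\lambda(P)\,u\,\lambda(Q^*)$. If $P=Q$, it belongs to $\lang(X_{G,S})$, as both endpoints can be continued downwards along the two double rays of Lemma~\ref{l:fr}. If $P\neq Q$, then $P$ meets $Q^*$ and the word is not self-avoiding. A deterministic automaton for $\lang(X_{G,S})$ would thus need at least $2^n$ states, for every $n$.
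\end{proof}

\begin{lemma}\label{l:six}
The six pairs of Theorem~\ref{A} have sofic skeletons.
\end{lemma}

\begin{proof}
In each case $|C_i|=2$. Every $C_i$ spans an edge, and these are the only edges outside the two double rays of Lemma~\ref{l:fr}. Let $(v_i)_{i\in\Z}$ be a bi-infinite SAW.

Suppose first that its two tails go to different ends. It cannot cross a set $C_i$ backwards, since it would then meet it three times. So, for some sign $\varepsilon$,
\begin{equation}\label{e:drift}
\varepsilon(\pi(v_j)-\pi(v_i))\geq-r\quad\text{for all }i<j.
\end{equation}
The labels of the finite SAWs that satisfy \eqref{e:drift} for some sign form a regular language. Indeed, an automaton only has to store the direction of travel and the visited vertices whose height is within $r$ of the record in that direction, both as seen from the current vertex. Forbidding the complement of this language defines a sofic subshift $Y\subseteq X_{G,S}$ that contains the labels of all walks of this first kind.

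Now suppose that both tails go to the same end, say the lower one. A vertex of maximal height $M$ splits the walk into two rays. For $i\leq M-r$ both rays meet $C_i$, so the edge in $C_i$ is not used. The walk therefore consists of the lower halves of the two double rays, joined by the edge in $C_{M-r+1}$. Up to shift, such walks have finitely many labels, each eventually periodic in both directions. Their factors form a regular language, whose union with $\lang(Y)$ is $\lang(X_{G,S})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{p:known} settles the case of bounded cycles. If $X_{G,S}$ is sofic and not an SFT, then $G$ is virtually $\Z$ with ends of size $2$, as noted at the start of this section. By Lemmas~\ref{l:fr}, \ref{l:list} and~\ref{l:notsofic}, $(G,S)$ is one of the six pairs. Their skeletons are sofic by Lemma~\ref{l:six}. They are not SFTs because both ladders have arbitrarily long simple cycles.
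\end{proof}

\begin{remark}
The treatment of virtually $\Z$ groups in \cite{AB24} writes each of them as a semidirect product of a finite group with $\Z$ or $\D$. This omits non-split extensions such as $\Z/4\Z\ast_{\Z/2\Z}\Z/4\Z$. The proof above includes them, and confirms the list of groups given there.
\end{remark}

\section{Effective Skeletons}\label{s:eff}

When a word is forbidden in the skeleton, we learn that some relation holds, but not which one. Our plan is to replace relations by shorter, incompatible ones, in such a way that every word already forbidden stays forbidden. We use limits of virtually free groups, of the same general form as the lacunary hyperbolic groups of Olshanskii, Osin and Sapir \cite[Section 3.5]{OOS09}.

\subsection{Towers of Finite Groups}

\begin{definition}
A \define{tower} is a sequence $P=(P_n)_{n\geq0}$ of finite groups with marked generators, $P_n=\langle a_0,\dots,a_n\rangle$, such that $P_0=\Z/2\Z$ and both $a_i\mapsto a_i$ and $a_i\mapsto a_{i+1}$ extend to embeddings $P_{n-1}\to P_n$. We let $P_{-1}$ be the trivial group.
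\end{definition}

For $n\geq1$, the group $P_n$ is a quotient of the amalgam
\[
\widehat P_n=A\ast_DB,\qquad A=\langle a_0,\dots,a_{n-1}\rangle,\quad B=\langle a_1,\dots,a_n\rangle,\quad D=\langle a_1,\dots,a_{n-1}\rangle.
\]
This amalgam consists of two copies of $P_{n-1}$ glued along $P_{n-2}$, so it depends only on the earlier terms of the tower. We define $\girth(P_n)$ as the least $\ell$ such that some product of $\ell$ elements of $A\cup B$ is trivial in $P_n$ but not in $\widehat P_n$.

The direct limit of the groups $P_{2n}$, with generators renamed $a_{-n},\dots,a_n$, is a locally finite group $K_P=\langle a_i\mid i\in\Z\rangle$. In it, $K[i,j]=\langle a_i,\dots,a_j\rangle$ is a copy of $P_{j-i}$. We set
\[
G_P=K_P\rtimes\langle t\rangle,\qquad ta_it^{-1}=a_{i+1}.
\]
This group is generated by $a=a_0$ and $t$. The next proposition is the key to the construction.

\begin{proposition}\label{p:compare}
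Let $P,Q$ be towers, and let $k\geq0$ and $C\geq1$. Suppose that $P_n=Q_n$ for $n\leq k$, and that
\[
\girth(P_n)>2(C+2)|Q_n|\quad\text{for all }n>k.
\]
Let $w\in\{a,t,t^{-1}\}^*$ be trivial in $G_P$. If the walk labeled $w$ in $G_Q$ visits no vertex more than $C$ times, then $w$ is trivial in $G_Q$.
\end{proposition}

\begin{proof}
Replace $w$ by $t^Nwt^{-N}$ with $N=|w|+1$. The walk now visits each vertex of $G_Q$ at most $C+2$ times. Write $w=a^{e_0}t^{\pm1}a^{e_1}\cdots t^{\pm1}a^{e_l}$. Let the \emph{level} $j_i$ be the sum of the exponents of $t$ before $a^{e_i}$, and put $x_i=a_{j_i}^{e_i}$. Then $x_0=x_l=1$, and:
\begin{enumerate}
\item[(a)] $j_0=j_l=0$, all other levels are positive, and consecutive levels differ by $1$;
\item[(b)] $x_i\in K[j_i,j_i+k]$, and $w=x_0\cdots x_l$ in both $G_P$ and $G_Q$;
\item[(c)] no element of $G_Q$ occurs more than $C+2$ times among the $y_i=x_0\cdots x_it^{j_i}$.
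\end{enumerate}
Statement (b) makes sense because $K[j,j+k]$ is the same group $P_k=Q_k$ for both towers.

\medskip\noindent\textbf{Step 1: reduction.}
Suppose $j_{i-1}=j_{i+1}=j$, and either $j_i=j+1$ and $x_i\in K[j+1,j+k]$, or $j_i=j-1$ and $x_i\in K[j,j+k-1]$. We then merge $x_{i-1},x_i,x_{i+1}$ into one term of level $j$, their product in $K[j,j+k]$. This deletes $y_{i-1}$ and $y_i$, so it preserves (a), (b) and (c). Repeat until no merge is possible.

If now $l=0$, then $w$ is represented in both groups by the same element of $P_k$, and we are done. Assume $l>0$. By (a), no merge has involved the first or last term, so $x_1\cdots x_{l-1}$ is trivial in $G_P$. We derive a contradiction.

\medskip\noindent\textbf{Step 2: excursions.}
An \emph{excursion} is a non-empty block $x_p,\dots,x_q$ such that $j_{p-1}=j_{q+1}$ and this level does not occur within the block. The levels of the block fill an interval $[\alpha,\beta]$. The excursion is \emph{upward} if $j_{p-1}=\alpha-1$, and \emph{downward} if $j_{p-1}=\beta+1$. Its product $e$ lies in $K[\alpha,\beta+k]$. We claim that, in $G_P$,
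\[
e\notin K[\alpha,\beta+k-1]\ \text{ if it is upward},\qquad e\notin K[\alpha+1,\beta+k]\ \text{ if it is downward}.
\]
Applied to the upward excursion $x_1,\dots,x_{l-1}$, this is the desired contradiction.

We use induction on $\beta-\alpha$. If $\alpha=\beta$, the excursion has one term, and the claim says that no merge is possible. Let $\alpha<\beta$. By symmetry we may assume that the excursion is upward. Put $n=k+\beta-\alpha>k$, and identify $K[\alpha,\beta+k]\leq G_P$ with $P_n$, so that
\[
A=K[\alpha,\beta+k-1],\qquad B=K[\alpha+1,\beta+k],\qquad D=K[\alpha+1,\beta+k-1].
\]
Terms of level $\alpha$ lie in $A$, terms of level $\beta$ lie in $B$, and all other terms of the excursion lie in $D$.

The excursion begins and ends at level $\alpha$, and the blocks between its successive terms of level $\alpha$ are upward excursions. Let $b_1,\dots,b_h$, with $h\geq1$, be the products of those that reach level $\beta$. By induction, $b_i\in B\setminus D$. Grouping the remaining terms gives
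\[
e=c_0b_1c_1\cdots b_hc_h,\qquad c_i\in A.
\]
For $0<i<h$, consider the terms strictly between the last term of level $\beta$ in $b_i$ and the first one in $b_{i+1}$. They form a downward excursion with levels $[\alpha,\beta-1]$, whose product lies in $Dc_iD$. By induction this product is not in $D$, so $c_i\notin D$.

By the normal form theorem for amalgams, $b_1c_1\cdots c_{h-1}b_h$ does not belong to $A$ in $\widehat P_n$. If $e\in A$ in $P_n$, then for some $c\in A$ the product $b_1c_1\cdots c_{h-1}b_hc$ is trivial in $P_n$ but not in $\widehat P_n$. Hence $\girth(P_n)\leq2h$.

On the other hand, at least $h$ indices $i\in[p,q]$ have $j_i=\beta$. For these indices, $y_i$ belongs to the subset $x_0\cdots x_{p-1}K[\alpha,\beta+k]\,t^\beta$ of $G_Q$, which has $|Q_n|$ elements. By (c), $h\leq(C+2)|Q_n|$. This contradicts the hypothesis on the girth, so $e\notin A$, as claimed.
\end{proof}

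\subsection{A Cantor Set of Nested Skeletons}

We order binary words and sequences lexicographically, and write $x|n$ for the prefix of $x$ of length $n$.

\begin{lemma}\label{l:tree}
There is a computable family of finite marked groups $(P_\sigma)_{\sigma\in\{0,1\}^*}$ such that:
\begin{enumerate}
\item[(i)] $(P_{x|n})_{n\geq0}$ is a tower for every $x\in\{0,1\}^\N$;
\item[(ii)] for every $\sigma$, neither of $|P_{\sigma0}|$ and $|P_{\sigma1}|$ divides the other;
\item[(iii)] $\girth(P_\sigma)>2(n+2)|P_\tau|$ whenever $\sigma<\tau$ both have length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\Z/2\Z$ for the empty word, and suppose the groups are defined for words of length less than $n$. Go through the words $\sigma$ of length $n-1$ in decreasing order. By (ii) and Lagrange's theorem, the orders increase strictly along each partial tower. So the amalgam $\widehat P$ built from two copies of $P_\sigma$ is infinite. Being an amalgam of finite groups, it has a normal subgroup $F$ of finite index $I$ that is free of finite positive rank.

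For each prime $p$, the group $F$ is residually a finite $p$-group. It therefore has a descending chain of proper characteristic subgroups $F_j$, of $p$-power index, with trivial intersection. Each $F_j$ is torsion-free, so $\widehat P/F_j$ is an admissible next term of the tower. Its order is $Ip^e$ for some $e\geq1$. Its girth tends to infinity with $j$, because only finitely many elements of $\widehat P$ are products of a given number of elements of the two factors.

Choose $P_{\sigma1}$ in this way with $p=2$, and then $P_{\sigma0}$ with $p=3$, each with girth large enough for (iii). Then (ii) holds. Finally, all the required conditions are decidable for a given pair of finite marked groups, so an exhaustive search finds a suitable pair.
\end{proof}

Let $G_x$ be the group of the tower $(P_{x|n})_{n\geq0}$. By (iii) and Proposition~\ref{p:compare}, we have the following.

\begin{lemma}\label{l:mono}
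Let $x\leq y$ agree on their first $C-1$ entries, where $C\geq1$. If a word is trivial in $G_x$ and its walk in $G_y$ visits no vertex more than $C$ times, then it is trivial in $G_y$.
\end{lemma}

With $C=1$ and $S=\{a,t^{\pm1}\}$, this shows that $X_{G_y,S}\subseteq X_{G_x,S}$ whenever $x\leq y$.

\begin{lemma}\label{l:wp}
The word problem of $G_x$ is Turing equivalent to $x$. If $G_x$ is recursively presented, then $x$ is computable.
\end{lemma}

\begin{proof}
A word of length $n$ is trivial in $G_x$ if and only if its exponent sum in $t$ is zero and the corresponding word in the $a_i$, after a shift of indices, is trivial in $P_{x|n}$. So $x$ computes the word problem, uniformly in $x$.

Conversely, suppose $\sigma=x|n$ is known. By (ii), neither of $P_{\sigma0}$ and $P_{\sigma1}$ is a quotient of the other. We can thus compute words $r_0,r_1$ in $a_0,\dots,a_{n+1}$ such that $r_i$ is trivial in $P_{\sigma i}$ and not in the other group. Exactly one of them is trivial in $G_x$, and its index is the next entry of $x$. Hence any enumeration of the word problem computes $x$.
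\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $y$ be the characteristic sequence of a recursively enumerable set of degree $\mathbf d$, and let $G=G_y$. By Lemma~\ref{l:wp}, the word problem of $G$ has degree $\mathbf d$ and $G$ is not recursively presented.

Let $S$ be any finite generating set of $G$. For each $s\in S$, fix a word $u(s)\in\{a,t^{\pm1}\}^*$ representing it, and extend $u$ to $S^*$ by concatenation. Put $C=1+\sum_{s\in S}|u(s)|$. If $v\in S^*$ is self-avoiding, then the walk labeled $u(v)$ visits each vertex of $G$ at most $C$ times. Indeed, for each $s$ and each proper prefix of $u(s)$, at most one vertex of the walk labeled $v$ leads to the given vertex by that prefix.

Let $y^{(j)}$ be the characteristic sequence of the finite set enumerated in the first $j$ steps, with its first $C$ entries replaced by those of $y$. These sequences are uniformly computable, satisfy $y^{(j)}\leq y$, and converge to $y$. Hence the set
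\[
\mathcal F=\{v\in S^+\mid u(v)\text{ is trivial in }G_{y^{(j)}}\text{ for some }j\}
\]
is recursively enumerable. It contains every non-empty word that is trivial in $G$, since the triviality of a word in $G_x$ depends on a finite prefix of $x$. It contains no self-avoiding word: by Lemma~\ref{l:mono}, such a word would be non-empty and trivial in $G$. So $\mathcal F$ is a set of forbidden words defining $X_{G,S}$, which is therefore effective.
\end{proof}

\section{The Word Problem and Minimality}\label{s:comp}

A self-avoiding word need not be extendable. The next lemma shows that this obstacle disappears if we may permute the word cyclically. Its starting point, that a periodic walk is not coarsely dense unless the group is virtually cyclic, is also used in \cite[Proposition 5.14]{BB26}.

\begin{lemma}\label{l:cyclic}
Suppose $G$ is not virtually cyclic. If all cyclic permutations of a non-empty word $w$ are self-avoiding, then one of them belongs to $\lang(X_{G,S})$.
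\end{lemma}

\begin{proof}
Let $n=|w|$, and let $g\neq1_G$ be the element represented by $w$. Let $(v_i)_{i\in\Z}$ be the walk labeled by the bi-infinite repetition of $w$, with $v_0=1_G$, and let $\Pi$ be its set of vertices. Then $gv_i=v_{i+n}$. As $\langle g\rangle$ has infinite index, the function $d(\cdot,\Pi)$ is unbounded. So there are arbitrarily long paths starting on $\Pi$ along which it increases at every step. After translating by powers of $g$, they start in $\{v_0,\dots,v_{n-1}\}$. By K\H{o}nig's lemma, there is a ray $R=(r_j)_{j\geq0}$ with $r_0=v_i$ for some $i$ and $d(r_j,\Pi)=j$ for all $j$.

The ray $gR$ starts at $v_{i+n}$ and has the same property. If $r_j=gr_{j'}$, then $j=j'$, and so $g=1_G$. Thus $R$ and $gR$ are disjoint, and each meets $\Pi$ only at its first vertex. They extend the SAW $v_i,\dots,v_{i+n}$ to a bi-infinite one.
\end{proof}

\subsection{Turing Equivalence}

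\begin{proof}[Proof of Theorem~\ref{Dthm}]
\textbf{The language computes the word problem.} Virtually cyclic groups have decidable word problem, so assume $G$ is not virtually cyclic. We decide whether a non-empty word $w$ is trivial by recursion on its length. First check whether some cyclic permutation of $w$ has a non-empty proper factor that is trivial. If so, delete that factor: the resulting shorter word is trivial if and only if $w$ is. If not, then either $w$ is trivial or all its cyclic permutations are self-avoiding. By Lemma~\ref{l:cyclic}, $w$ is then non-trivial if and only if one of its cyclic permutations lies in $\lang(X_{G,S})$.

\medskip\noindent\textbf{The word problem computes the language.} Let $A$ be a finite non-empty set of vertices. If $u$ lies in a finite component of $\Gamma\setminus A$, both halves of a bi-infinite geodesic through $u$ meet $A$. Hence
\begin{equation}\label{e:depth}
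2d(u,A)\leq\operatorname{diam}(A).
\end{equation}
Using the word problem, we can thus decide whether the component of a given vertex in $\Gamma\setminus A$ is finite: explore it until it is exhausted or a vertex violating \eqref{e:depth} appears.

The word problem decides whether a walk is self-avoiding. Let $P$ be a SAW with endpoints $x\neq y$ and set of interior vertices $I$. An \emph{exit} is a ray in $\Gamma\setminus I$ starting at $x$ or $y$, and a \emph{blocker} is a vertex that lies on every exit. The walk $P$ is extendable if and only if it has two disjoint exits. By Menger's theorem and compactness, this holds if and only if there is no blocker. The previous paragraph, applied to $A=I\cup\{v\}$, decides whether a given $v$ is a blocker. It remains to find a constant $R$, depending only on $\Gamma$, such that if there is a blocker, there is one within distance $R$ of $P$. If there is no exit, $x$ is a blocker, so assume there is one.

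Suppose $\Gamma$ has no cut vertex. Choose $R$ such that the neighbors of any vertex $v$ are joined to one another by paths that avoid $v$ and stay within distance $R$ of it. If $d(v,P)>R$, an exit through $v$ can be rerouted around $v$, so $v$ is not a blocker.

Otherwise every vertex $u$ is a cut vertex, and by \eqref{e:depth} all components of $\Gamma\setminus\{u\}$ are infinite. Take an exit that meets $P$ only at its first vertex, say $x$, and let $u$ be its second vertex. Some component $Y$ of $\Gamma\setminus\{u\}$ misses $P$, and there is an exit that goes from $x$ to $u$ and then stays in $Y$. So every blocker lies in $\{x,u\}\cup Y$. If one lies in $Y$, then $u$ is also a blocker. Thus $R=1$ works.
\end{proof}

\begin{remark}
The first algorithm does not depend on $G$. Hence two marked groups that are not virtually cyclic and have the same skeleton are isomorphic as marked groups. In particular, the inclusions following Lemma~\ref{l:mono} are strict when $x<y$.
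\end{remark}

\subsection{Minimality}

\begin{proof}[Proof of Theorem~\ref{E}]
The skeleton of $(\D,\{a,b\})$ is a single periodic orbit. Conversely, suppose $X_{G,S}$ is minimal.

If $G$ is not a torsion group, the skeleton has a periodic point \cite[Theorem 4.17]{AB24}, so it is finite and has entropy zero. Its entropy is the logarithm of the connective constant \cite[Section 3.2]{AB24}, and this constant is at least $\sqrt{|S|-1}$ \cite{GL15}. Thus $|S|=2$, and $(G,S)$ is $(\Z,\{t^{\pm1}\})$ or $(\D,\{a,b\})$. The first skeleton has two fixed points and is not minimal.

Suppose now that $G$ is a torsion group. It is not virtually cyclic, and it has elements of order at least $3$, since otherwise it would be abelian and hence finite. Let $u$ be a shortest word representing such an element $g$, and let $m$ be the order of $g$. The proper prefixes of $u$ lie in distinct $\langle g\rangle$-orbits. Otherwise, a cyclic permutation of $u$, representing a conjugate $g'$ of $g$, would split into two shorter words representing elements of $\langle g'\rangle$. Both would have order at most $2$, and so would $g'$.

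Therefore $u^m$ labels a simple cycle, and all cyclic permutations of $u^{m-1}$ are self-avoiding. None is geodesic, because each represents an element of length at most $|u|$. By Lemma~\ref{l:cyclic}, one of them belongs to $\lang(X_{G,S})$. The labels of bi-infinite geodesics then form a non-empty proper subshift of $X_{G,S}$, a contradiction.
\end{proof}

Theorems~\ref{C} and~\ref{Dthm} determine the possible Turing degrees of groups with effective skeletons, but they do not describe these groups algebraically. Our counterexamples depend on large finite subgroups, which leaves the following open.

\begin{question}
Is every torsion-free group with an effective skeleton recursively presented?
\end{question}

\end{document}
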